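\documentclass[12pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prob}{Problem}[section]
\def\pf{\noindent {\it Proof.} }
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{\Large\bf The maximum rainbow connection number of\\
large $k$-connected graphs for odd $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rainbow connection number $rc(G)$ of a connected graph $G$ is the least number of colors in an edge-coloring under which every two vertices are joined by a path with no repeated color. Li and Liu proved that $rc(G)\le\lceil n/2\rceil$ for $2$-connected graphs of order $n$, and conjectured that $rc(G)\le\lceil n/k\rceil$ for $k$-connected graphs. In this paper we prove their conjecture for every odd $k$ and all sufficiently large $n$, in the stronger form $rc(G)\le\lceil (n-1)/k\rceil$. This bound is attained for every such $n$, and it is false for even $k$.
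\end{abstract}

\section{Introduction}

Graphs are finite and simple. A path in an edge-colored graph is {\it rainbow} if its edges have distinct colors. The {\it rainbow connection number} $rc(G)$, due to Chartrand et al.\ \cite{char}, is the least number of colors with which the edges of $G$ can be colored so that every two vertices are joined by a rainbow path. It is at least the diameter of $G$.

Caro et al.\ \cite{Caro} showed that $rc(G)\le n/2+O(\sqrt n)$ for $2$-connected graphs of order $n$. The sharp bound was found by Li and Liu, and independently by Ekstein et al.

\begin{thm}\label{two}\cite{LL,five,Ek}
Every $2$-connected graph $G$ of order $n$ satisfies $rc(G)\le\lceil n/2\rceil$.
\end{thm}

Li and Liu also proposed the following extension.

\begin{conj}\label{conj}\cite{LL}
Every $k$-connected graph $G$ of order $n$ satisfies $rc(G)\le\lceil n/k\rceil$.
\end{conj}

For $k\ge3$ the published bounds are far from this. Li, Liu, Chandran, Mathew and Rajendraprasad \cite{five} proved that $rc(G)\le(2+\varepsilon)n/k+23/\varepsilon^2$ for $0<\varepsilon<1$, and obtained $n/k+O(1)$ for chordal graphs and for graphs of girth at least $7$. For $k=3$, Li and Shi \cite{LS} proved that $rc(G)\le3(n+1)/5$. Lo \cite{Lo} showed that a $3$-connected graph of diameter $n/3-c$, where $c\ge 0$, has $rc(G)\le n/3+11c+6$, and gave a similar result for $k=4$.

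We show that, for every odd $k$ and every $n\ge n_0(k)$, the maximum of $rc(G)$ over $k$-connected graphs of order $n$ is exactly $\lceil(n-1)/k\rceil$ (Theorem \ref{main}). This is also the maximum diameter of these graphs. In particular, Conjecture \ref{conj} holds for all large $3$-connected graphs. We do not settle the conjecture for even $k\ge4$ or for $n<n_0(k)$.

Besides Theorem \ref{two}, we use two known results. The first is due to Basavaraju et al., and the second to Gy\H{o}ri and Lov\'asz.

\begin{pro}\label{dom}\cite{Bas,five}
Let $H$ be a connected subgraph of a bridgeless graph $G$, and suppose that every vertex of $G$ is within distance $R$ of $H$. Then $rc(G)\le rc(H)+R(R+2)$.
\end{pro}

\begin{thm}\label{GL}\cite{Gy,Lov}
Let $s_1,\dots,s_k$ be distinct vertices of a $k$-connected graph $G$, and let $n_1,\dots,n_k$ be positive integers with sum $|V(G)|$. Then $V(G)$ has a partition $V_1,\dots,V_k$ such that $s_i\in V_i$, $|V_i|=n_i$ and $G[V_i]$ is connected for each $i$.
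\end{thm}

The proof has two parts. If the diameter is below $n/k$ by a large constant, we show that $rc(G)<n/k$. Here we grow a dominating tree by shortest paths and apply Proposition \ref{dom}, following \cite{five}. Otherwise $k$ long disjoint paths cover almost all of $G$, which is the situation considered in \cite{Lo}. In that case no color may be wasted, and we build the coloring on Theorem \ref{GL}.

We write $N(X)$ for the set of neighbors of $X$ outside $X$, and $N[x]=N(x)\cup\{x\}$. To join two vertices by a rainbow path, it is enough to join them by a walk in which distinct edges have distinct colors.

\section{Main results}

Fix an odd integer $k\ge3$. Implied constants depend only on $k$. Let $G$ be a $k$-connected graph of order $n$ and diameter $D$, and put $\xi=n-kD$. Choose vertices $u,v$ at distance $D$, and let the {\it level} $L_\tau$ be the set of vertices at distance $\tau$ from $u$. For $0<\tau<D$ we have $|L_\tau|\ge k$.

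\begin{definition}
A level $L_\tau$ with $0<\tau<D$ is tight if $|L_\tau|=k$. It is regular if $L_{\tau-1},L_\tau,L_{\tau+1}$ are all tight. A system of lanes for a sequence of consecutive tight levels consists of $k$ disjoint paths, each with exactly one vertex in each of these levels. An edge joining two different lanes is a cross edge.
\end{definition}

Lanes exist by Menger's theorem, applied to $u$ and $v$. Only $O(|\xi|+1)$ vertices lie outside the regular levels.

\begin{lem}\label{access}
Let $x$ lie in a regular level $L_\tau$, and fix any system of lanes. More than $k/2$ lanes can be reached from $x$ by a path of cross edges that lies in $L_{\tau-1}\cup L_\tau\cup L_{\tau+1}$ and visits no lane twice.

If moreover $k\ge5$, the levels $L_{\tau\pm1}$ are regular and $e$ is a cross edge, then more than $k/2$ lanes can be reached from $x$ by paths of cross edges in $L_{\tau-2}\cup\dots\cup L_{\tau+2}$ that avoid $e$.
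\end{lem}

\pf Let $Y$ be the component of $x$ in $G[L_\tau]$. The set $N(Y)$ has at least $k$ vertices, at most two in each lane. As $k$ is odd, it meets more than $k/2$ lanes. Each of these is reached by a path in $Y$ followed by at most one cross edge.

For the second statement, let $Y$ be the component of $x$ in $G[L_\tau]-e$. If $Y$ contains no end of $e$, the paths above avoid $e$. If the ends of $e$ are joined by other cross edges in $L_{\tau-1}\cup L_\tau\cup L_{\tau+1}$, we reroute the paths. Suppose that neither holds. If a cross edge other than $e$ joins $Y$ to some $x'\in L_{\tau\pm1}$, then the component of $x'$ in its level contains no end of $e$. We then go to $x'$ and use the paths from $x'$. If there is no such edge, then $k\le\deg(x)\le|Y|+2$, so $Y$ itself meets at least $k-2>k/2$ lanes. $\blacksquare$

\medskip
We first deal with graphs whose diameter is not close to $n/k$.

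\begin{lem}\label{stab}
There is $\xi_0=\xi_0(k)>0$ such that $rc(G)\le \dfrac nk-\dfrac{\xi}{9k^2}$ whenever $\xi\ge\xi_0$.
\end{lem}

\pf Asymptotic notation refers to $\xi\to\infty$.

\step{Step 1. A dominating tree.}
Let $H_0=P_0$ be a shortest $u$--$v$ path. While $H_{i-1}$ is not spanning, take a vertex at maximum distance $D_i$ from $H_{i-1}$ and a shortest path $P_i$ from it to $H_{i-1}$, ending in $w_i$. Put $H_i=H_{i-1}\cup P_i$. Then $D_1\ge D_2\ge\cdots$.

By Lemma \ref{access}, all vertices of regular levels are within distance $2k$ of $P_0$. If $D_i>4k$, at least half of the vertices of $P_i-w_i$ are farther from $P_0$ than that. So the sum of these $D_i$ is $O(\xi)$. Let $t(R)$ be the number of $i$ with $D_i>R$. The sum of $R\,t(R)$ over the powers of two $R\ge4k$ is $O(\xi)$, and hence some $R\in[4k,\xi^{1/3}]$ has $R\,t(R)=O(\xi/\log\xi)$. Put $t=t(R)$ and $H=H_t$. Then $(t+1)R+R^2=o(\xi)$, and every vertex $x$ has a nearest vertex $\pi(x)$ in the tree $H$ at distance at most $R$.

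On each $P_i$, $0\le i\le t$, {\it mark} the vertices within distance $40R$ of either end. For each $h\in\{1,\dots,t\}$, take the first path $P_i$ that has vertices within distance $20R$ of $w_h$, and mark the smallest subpath containing them. We have marked $O(t+1)$ paths of length at most $40R$. We claim that
\begin{equation}\label{far}
\dist(z,P_h)>10R\quad\text{if $z\in P_i$ is unmarked and $h\ne i$.}
\end{equation}
Suppose not. If $h<i$, then $z$ is within $10R$ of $w_i$. If $h>i$, then $z$ is within $20R$ of $w_h$. So either $P_i$ is the path chosen for $h$, or $z$ is within $40R$ of an earlier path and hence of $w_i$. In every case $z$ is marked, a contradiction.

Root $H$ at a central vertex $o$. The vertices of $H-o$ whose distance in $H$ from the marked vertices exceeds $5R$ form $O(t+1)$ subpaths of the $P_i$. Call those with at least three vertices {\it runs}, and call their vertices {\it plain}. All but $o(\xi)$ vertices of $H$ are plain.

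\step{Step 2. Separators.}
Let $z$ be plain, say $z=z_j$ on $P_i=z_0z_1\cdots$. Put $f(x)=\dist(z_0,x)$ and
$$W(z)=\{x: f(x)=j,\ \dist(x,z)\le2R\}.$$
By (\ref{far}), these sets are pairwise disjoint, and $\pi(x)\in P_i$ for every $x$ in or adjacent to $W(z)$. If $\pi(x)=z_h$, then $|f(x)-h|\le R$. So $x\in W(z)$ whenever $\pi(x)\in P_i$ and $f(x)=j$. It follows that $N(W(z_j))\subseteq W(z_{j-1})\cup W(z_{j+1})$ for interior vertices $z_j$ of a run. Hence $|W(z)|+|W(z')|\ge k$ for nonadjacent vertices $z,z'$ of a run. As $k$ is odd, all but at most two vertices of each run have $|W(z)|\ge(k+1)/2$.

Enlarge $H$ to a graph $J$ as follows. Whenever two marked vertices at distance at most $2R+1$ in $G$ are not yet joined by a path avoiding the plain vertices, add a shortest path of $G$ between them. Such a path has no plain vertex, so $O(t+1)$ paths and $o(\xi)$ edges are added. Plain vertices have degree two in $J$, and the vertices of a run are either all cut vertices of $J$ or none of them is.

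Suppose that the plain vertex $z=z_j$ is a cut vertex of $J$. We show that $W(z)$ separates, in $G$, the marked vertices of the two components of $J-z$. Assign a component to each $x\notin W(z)$. If $\pi(x)\in P_i$, assign that of $z_{j-1}$ or that of $z_{j+1}$, according as $f(x)<j$ or $f(x)>j$. Otherwise assign that of $\pi(x)$. Whenever $\pi(x)$ is marked, $x$ receives the component of $\pi(x)$.

Let $xy$ be an edge of $G-W(z)$, so that $\dist(\pi(x),\pi(y))\le2R+1$. If $\pi(x)$ and $\pi(y)$ are both on $P_i$, or are both marked, then $x$ and $y$ receive the same component. Otherwise (\ref{far}) shows that both lie on one path $P_h$ and off $P_i$, and the conclusion is the same. This proves the separation, and in particular $|W(z)|\ge k$.

Let $n_1$ be the number of plain cut vertices of $J$, let $n_2$ be the number of other plain vertices, and let $\Delta$ be the sum of $|W(z)|-k$ over the plain cut vertices. Then
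$$n\ge kn_1+\Delta+\tfrac{k+1}{2}n_2-o(\xi).$$

\step{Step 3. Two colorings.}
The graph $J$ has $n_1+n_2+o(\xi)$ edges, at most $n_1+o(\xi)$ bridges, and $o(\xi)$ blocks that are $2$-connected. Color the blocks with disjoint sets of colors, using Theorem \ref{two}. Proposition \ref{dom} gives
\begin{equation}\label{first}
rc(G)\le n_1+\frac{n_2}2+o(\xi)\le\frac{n-\Delta-n_2/2}{k}+o(\xi).
\end{equation}

For the second coloring, let $z_a\cdots z_b\subseteq P_i$ be a run of cut vertices. Take $k$ internally disjoint paths between the ends of $P_i$. By Step 2, each contains a path from $W(z_a)$ to $W(z_b)$ that lies in $\bigcup_{j=a}^bW(z_j)$ and meets every $W(z_j)$. Each of these $k$ paths therefore has at most $b-a+\sum_{j=a}^b(|W(z_j)|-k)$ edges. In $H$, replace the interior of the run by two of them, $Q_1$ and $Q_2$, and join their ends to $z_a$ and $z_b$ by paths of length at most $2R$. Doing this for all runs of cut vertices gives a connected graph $J'$, and every vertex of $G$ is within distance $3R$ of $J'$.

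Direct the runs and the paths $Q_s$ away from $o$. If a run edge $zz'$ has $z'$ at depth $p$ in $H$, give the color $(s,p)$ to the first edge of $Q_s$ from $W(z)$ to $W(z')$. Every other edge of $J'$ gets a color of its own, and so does every edge that lies on a joining path or in the retained part of $H$. We use at most $\mathrm{diam}(H)+n_2+2\Delta+o(\xi)$ colors.

Call the colors $(s,p)$ the colors of index $s$. A vertex on a path $Q_s$ has a rainbow path to $o$ using only the index $s$, and any other vertex has one for either index. So we need only consider vertices $x,y$ on paths with the same index $s$. Choose an integer $p(x)$ such that the indexed edges between $x$ and $o$ have $p\le p(x)$, while those after $x$ on its path $Q_s$ have $p>p(x)$. Define $p(y)$ likewise, and assume $p(x)\le p(y)$. Go from $x$ to $o$ with index $s$. Go from $y$ forward to the end of its run, and from there to $o$ with the other index. No color appears on two different edges, so $J'$ is rainbow connected.

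A longest path of $H$ joins two marked vertices. Its plain cut vertices give disjoint separators between these two vertices, so there are at most $D$ of them. Thus $\mathrm{diam}(H)\le D+n_2+o(\xi)$, and Proposition \ref{dom} gives
\begin{equation}\label{second}
rc(G)\le\frac{n-\xi}{k}+2n_2+2\Delta+o(\xi).
\end{equation}
The lemma follows from (\ref{first}) if $\Delta+n_2/2\ge\xi/(8k)$, and from (\ref{second}) otherwise. $\blacksquare$

\medskip
For bounded $\xi$ we need to know exactly what it costs to change lanes.

\begin{definition}
Consider at least three consecutive tight levels with lanes $1,\dots,k$. A cross edge from lane $i$ in $L_\tau$ to lane $j$ in $L_{\tau+\delta}$ has type $(i,j,\delta)$ and cost $1-\delta$. A chain from $i$ to $j$ is a sequence of types $(i_0,i_1,\delta_1),\dots,(i_{p-1},i_p,\delta_p)$, each occurring in these levels, with $i_0=i$ and $i_p=j$. Its cost is the sum of the costs of its types.
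\end{definition}

\begin{lem}\label{gauge}
In this situation there are integers $h_1,\dots,h_k=O(1)$, a partition of the lanes into classes, and numbers $d(i,j)\in\{0,1,2\}$ with $d(i,i)=0$ and $d(i,j)\le d(i,l)+d(l,j)$, such that:

(a) for $i\ne j$ there is a chain from $i$ to $j$ of $p\le2k$ types whose cost $c$ satisfies $c+h_i-h_j\le d(i,j)\le p$, with equality throughout if $k=3$;

(b) if $d(i,j)=d(j,i)=2$, then $i$ and $j$ are in the same class;

(c) any three lanes of one class include two, $i\ne j$, with $d(i,j)=0$.
\end{lem}

\pf Let $c(i,j)\in[0,\infty]$ be the least cost of a chain from $i$ to $j$, with $c(i,i)=0$, and let $\rho(i,j)=c(i,j)+c(j,i)$. Both functions satisfy the triangle inequality, and lanes joined by a cross edge have $\rho\le2$. Put $s(i,j)=1,0,-1$ according as $\rho(i,j)\le1$, $\rho(i,j)=2$ or $\rho(i,j)\ge3$.

Fix $i$ and an interior level $L_\tau$, and let $Y$ consist of the vertices of $L_\tau$ in the lanes $j$ with $\rho(i,j)=0$. If a vertex of $Y\cup N(Y)$ lies in lane $j$ and in $L_{\tau+\delta}$, then $c(j,i)-1\le\delta\le1-c(i,j)$. So lane $j$ has at most $1+s(i,j)$ vertices of $N(Y)$. Since $|N(Y)|\ge k$, we get
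\begin{equation}\label{row}
\sum_j s(i,j)\ge0\quad\text{for every }i.
\end{equation}
In particular, $\rho(i,j)\le2$ for more than $k/2$ lanes $j$. So for any two lanes there is a lane with $\rho\le2$ to both, and $\rho\le4$ everywhere.

If $k=3$, we may therefore assume that lane $2$ has cross edges to lanes $1$ and $3$. Choose one type for each of these two pairs, and choose $h$ so that both types satisfy $\delta=h_i-h_j$. Then $d(i,j)=|i-j|$ and the classes $\{1,3\},\{2\}$ are as required.

Let $k\ge5$. A {\it shift} replaces $c(i,j)$ by $c(i,j)+h_i-h_j$ for some integers $h_i$. It preserves $\rho$ and the triangle inequality.

Let $\Omega(j)=\{a:\rho(a,j)=4\}$. For $a\in\Omega(j)$, the triangle inequality gives $s(a,l)+s(j,l)\le0$ for all $l$, and (\ref{row}) forces equality. Thus the lanes of $\Omega(j)$ have equal rows in $s$, and so $\rho\le1$ between any two of them.

We claim that, for $x\notin\Omega(j)$, the number $c(a,x)-c(a,j)$ does not depend on $a\in\Omega(j)$. Let $y$ be the first lane outside $\Omega(j)$ on a cheapest chain from $a$ to $x$. Then $\rho(y,j)\in\{2,3\}$. For any $a'\in\Omega(j)$ we have $s(a',y)=-s(j,y)$, whence $\rho(a',y)+\rho(y,j)\le4=\rho(a',j)$. This forces $c(a',j)=c(a',y)+c(y,j)$. Consequently
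$$c(a',x)-c(a',j)\le c(y,x)-c(y,j)=c(a,x)-c(a,j),$$
and the claim follows by symmetry. In the same way $c(x,a)-c(j,a)$ does not depend on $a$, and so neither does $\rho(a,x)$. Hence the nonempty sets $\Omega(j)$ are equal or disjoint.

Call these sets, and the remaining single lanes, {\it units}. Each unit has $\rho=4$ to at most one other unit, and its {\it class} is its union with that unit, if there is one. After a shift, all lanes of a unit have the same costs to and from every outside lane. The costs inside a unit are then nonnegative by the triangle inequality, and hence are $0$ or $1$.

For distinct units $U,V$ put
$$c^*(U,V)=\min_l\,\bigl(c(U,l)+c(l,V)\bigr),$$
with the convention that $c(U,l)=c(l,U)=1$ whenever the lane $l$ belongs to the unit $U$. If $\rho(U,V)=3$, a cheapest chain from $U$ to $V$ passes through a third unit, so $c^*(U,V)=c(U,V)$. Always $c^*(U,V)\le c(U,V)+1$. Hence
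\begin{equation}\label{star}
c^*(U,V)\le c(U,V)+3-\rho(U,V)\quad\text{if }\rho(U,V)\le3.
\end{equation}

We show that $c^*$ has sum at most $2p$ around every cyclic sequence $U_1,\dots,U_p$ of distinct units. For $p=2$, use a lane with $\rho\le2$ to both units. Let $p\ge3$, and suppose that the sum is at least $2p+1$. For any lane $l$, the sum is at most $\sum_t(c(U_t,l)+c(l,U_t))$.

This estimate improves by one if $\rho(U_t,l)=4$ for some $t$, which is then unique. Indeed, one of the two neighbors of $U=U_t$ on the cycle does not contain $l$. By symmetry, let it be the successor $V$. Then $\rho(U,V)\le3$, and by (\ref{star})
$$c(U,l)+c(l,V)\ge4-c(V,U)\ge c^*(U,V)+1.$$
Writing $\phi(l)=\sum_ts(U_t,l)$, we conclude that the sum is at most $2p-\phi(l)$ if $l$ is in no $U_t$, and at most $2p-\phi(l)+1$ otherwise. So $\phi(l)\le0$, with equality only if $l$ is in some $U_t$. But $\sum_l\phi(l)\ge0$ by (\ref{row}). It follows that every lane is in some $U_t$ and that every row of $s$ has sum zero. This is impossible: $s$ is symmetric with $k$ ones on its diagonal, so the sum of its entries is odd.

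Thus the weights $2-c^*$ have no negative cycle. Shortest distances for these weights give a shift, constant on each unit, after which $c^*\le2$. Now $c(i,j)\le2$ for all $i,j$, and if $c(i,j)=2$, some cheapest chain passes through a third lane. Put $d=\max(c,0)$. Then (a) and (b) hold. Of three lanes in a class, two are in the same unit, which gives (c). Finally $h=O(1)$, because only finitely many sets of types are possible. $\blacksquare$

\medskip
From now on let $\xi<\xi_0$, let $n$ be large, and put $m=\lceil(n-1)/k\rceil$. We construct a coloring of $G$ with $m$ colors. We think of the levels as running from left to right. The plan is to cut out a middle part of bounded length and to cover each side by $k$ trees of almost equal size. Different trees get different colors wherever $G$ is irregular. In the middle part, each lane carries the irregular colors of the other trees, so that no color is wasted.

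\step{The middle part.}
Let $q$ be a large constant and let $\nu$ be a constant much larger than $q$. Take $\nu^{3k^2+2}$ consecutive tight levels in the middle third of the levels, and fix lanes there. Divide these levels into $\nu$ equal intervals. If one of the intervals misses a type that occurs in the whole, pass to that interval and repeat. There are at most $3k^2$ types, so we end with an interval $S$ of $\nu$ parts, each of which has at least $\nu$ levels and contains every type of $S$.

Apply Lemma \ref{gauge} to $S$. The vertex of lane $i$ in $L_\tau$ has {\it height} $\tau+h_i$. A {\it section} consists of the portions of the lanes between two heights, and its {\it length} is the difference of these heights.

For $i\ne j$, an {\it $(i,j)$-switch} is a section together with a {\it passage}. This is a path from the left end of lane $i$ to the right end of lane $j$ whose cross edges follow the chain of Lemma \ref{gauge}(a). We take these cross edges from left to right, at least ten levels from one another and from all end vertices of the section. A switch fits into any sufficiently long sequence of $O(1)$ parts of $S$. The $p$ cross edges together raise the height by at least $p-d(i,j)\ge0$.

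Give each switch as many new colors as its length. Color the lane edges of the passage differently from one another, and extend this so that each lane has each color of the switch once. At least $p-d(i,j)$ of these colors are left unused by the passage.

A {\it board} is a succession of switches, one for each ordered pair $i\ne j$. A {\it stage} is a section of length $q$. The middle part $M$ is a section of $S$, at least ten levels from its ends, which consists of three pieces:
\begin{itemize}
\item the {\it left converter} $B_0,A_1,B_1,\dots,A_{k-1},B_{k-1}$, where the $A_p$ are stages and the $B_p$ are boards;
\item the {\it center}, in which boards alternate with single switches, called {\it exact} switches, and which begins and ends with a board;
\item the {\it right converter}, which is the mirror image of the left one.
\end{itemize}
The exact switches are specified below. Their number is bounded in terms of $k$ and $q$, so $M$ fits into $S$.

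Let $\ell$ be the length of $M$, and let $V_L$ and $V_R$ be the sets of vertices to its left and right. Write $|V_L|=ka+r$ and $|V_R|=ka'+r'$ with $1\le r,r'\le k$. The residues $r,r'$ do not depend on the position of $M$ in $S$. If $r+r'>k+1$, increase $a$ by one and put $r=0$. Since $n=|V_L|+|V_R|+k(\ell+1)$, in both cases
\begin{equation}\label{count}
m=a+a'+\ell+2,\qquad r+r'\le k+1.
\end{equation}

We now describe the left side. The right side is treated as its mirror image, with $d(i,j)$ replaced by $d(j,i)$, with primed and unprimed symbols interchanged, and with the colors $\alpha_i$ and $\beta_i$ interchanged.

\step{The trees.}
Let $L_\lambda$ be the first level of $S$. The graph $G[L_0\cup\dots\cup L_\lambda]$ becomes $k$-connected when $L_\lambda$ is made complete. Apply Theorem \ref{GL} to it, with the vertices of $L_\lambda$ as $s_1,\dots,s_k$. The parts induce connected subgraphs of $G$. Take spanning trees of the parts and prolong them along the lanes to the left end of $M$, where they are rooted. Choose the sizes so that each tree has $\lfloor|V_L|/k\rfloor$ or $\lceil|V_L|/k\rceil$ edges.

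Exactly $r$ trees have $a+1$ edges. Delete a deepest vertex from each of them, and call the deleted vertices {\it extra}. We obtain trees $T_1,\dots,T_k$ with $a$ or $a-1$ edges, where $T_i$ is rooted in lane $i$. The {\it root path} of a tree vertex is its path to the root, and its {\it slack} is $a$ minus the length of this path.

Each part has $\lambda+O(1)$ vertices. If some part misses a level $L_\tau$, then the earlier levels are covered by $j<k$ parts, each of which meets all of $L_\tau,\dots,L_\lambda$. Hence $k\tau+j(\lambda-\tau)\le j\lambda+O(1)$, and $\tau=O(1)$. So, beyond a bounded level, each tight level before $S$ has one vertex in each tree, and we use the trees as the lanes there. A tree vertex in $L_\tau$ therefore has slack $\tau+O(1)$. The extra vertices and the vertices of slack at most one lie in levels of index $O(1)$. None of these bounds depends on $q$ or $\nu$.

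Let $g$ be the number of classes. Choose $3g$ consecutive tight levels of index $O(1)$, at least three levels beyond all the bounded levels just mentioned. Split them into consecutive triples $Z_1,\dots,Z_g$, called {\it windows}. The {\it trunk} of $T_i$ is the root path of its vertex in the first level of $Z_1$.

Take disjoint sets $I_1,\dots,I_k$ of $q$ new colors each.
\begin{itemize}
\item If $r<k$, take one further new color for each class, and let $\alpha_i$ be the color of the class of $i$. Give the $g-1$ edges of $T_i$ between the windows the $g-1$ class colors other than $\alpha_i$.
\item If $r=k$, let $\alpha_i$ be one of the colors of $I_i$.
\end{itemize}
In both cases put $O_i=I_i\cup\{\alpha_i\}$. Take also a set of new {\it common} colors, of size $a-q-g+1$ if $r<k$ and of size $a-q+1$ if $r=k$. In each $T_i$ use each common color once, on a trunk edge with both ends in regular levels beyond $Z_g$. This is possible because $q$ is large. The remaining edges of $T_i$, at most $|O_i|-1$ in number, get distinct colors from $O_i\setminus\{\alpha_i\}$.

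Each $T_i$ now has distinct colors on its edges and misses $\alpha_i$. The root path of a vertex of slack $\sigma$ before $Z_1$ misses exactly $\sigma$ colors of $O_i\setminus\{\alpha_i\}$. The root path of any other vertex of $T_i$ misses at least one such color.

\step{Stages and cross edges.}
In the stage $A_p$, color lane $i$ with the colors of $I_{i+p}$, where indices are taken modulo $k$. Thus lane $i$ of the left converter carries all the sets $I_j$ except $I_i$. We have used $a+1+(k-1)q$ colors on the left, $a'+1+(k-1)q$ on the right, and $\ell-2(k-1)q$ in the switches. By (\ref{count}) the total is $m$. No further colors will be introduced.

The center has an exact $(i,j)$-switch for each $i\ne j$ and each set of $d(i,j)$ colors from $O_i\cup O'_j$. The cross edges of its passage are called {\it special}. They get distinct colors: the $d(i,j)$ chosen ones, and colors of the switch that the passage left unused. If $k=3$, only the chosen colors are needed.

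The {\it spare} colors of the left side are the common colors of the right trees that appear on no tree edge inside $S$. There are $\Omega(n)$ of them, and we need only boundedly many. To make an edge {\it private} means to give it a spare color reserved for it alone. Make all nonspecial cross edges inside $S$ private, using the spare colors of the left side up to the middle of the center and those of the right side afterwards. For each unordered pair $\{i,j\}$ reserve a spare color $\gamma_{ij}$. Give it to all remaining cross edges between lanes $i$ and $j$ on the left side from $Z_1$ on.

\step{The far end.}
Call a tree vertex a {\it tip} if it has slack zero, and {\it inner} otherwise. The tree $T_j$ has a tip, denoted by $t_j$, only if it is a path. Each tree has at most two vertices of slack at most one. An extra vertex is {\it outer} if it has no inner neighbor. The other extra vertices and the tips are {\it rim} vertices.

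A {\it $j$-route} of $x$ is a rainbow path from $x$ that consists of at most two edges with colors in $O_j$, followed by a root path of $T_j$. Its {\it credit} is the number of colors of $O_j$ that it misses. The root path of an inner vertex has credit at least two. We color further edges by the following rules.

(R1) Let $x$ be a rim vertex with a neighbor in $T_j$, and choose such a neighbor $w$ of largest slack $\sigma$. If $w$ is inner, give $xw$ a color of $O_j\setminus\{\alpha_j\}$ missed by the root path of $w$. (If $xw$ is a tree edge, it has such a color already.) If $w=t_j$ and $x$ is extra, give $xw$ the color $\alpha_j$. In both cases $x$ gets a $j$-route of credit $\sigma$, and this route misses $\alpha_j$ if $\sigma\ge1$.

(R2) An edge $t_it_j$ with $d(i,j)=2$ gets the color $\alpha_j$ if $r<k$, and the color $\beta_j$ if $r=k$. This is consistent by Lemma \ref{gauge}(b), since $r=k$ implies $r'<k$.

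(R3) Let $x$ be outer. By Menger's theorem there is a matching of $k$ edges between $N(x)$ and the vertices at distance two from $x$. The tips adjacent to $x$ can be matched to their parents. Augmenting the latter matching, we obtain a matching $F_x$ of at least $k$ edges between the two sets that covers all these parents.

Let $K_0(x)$ be the set of all $j$ such that $F_x$ covers an inner vertex of $T_j$. It contains the lanes of all tips adjacent to $x$, so $|K_0(x)|\ge k+1-r$. For each $j\in K_0(x)$ choose a covered vertex of $T_j$ of largest slack $\sigma$. Its partner $y$ in $F_x$ is a rim vertex. Give $xy$ the color $\alpha_j$. Together with the $j$-route of $y$, this edge forms a $j$-route of $x$ of credit at least $\sigma-1$.

(R4) Let $x$ be outer. Suppose that $F_x$ covers $t_j$ and that $d(i,j)=2$ for all $i\in K_0(x)$. Then $j\notin K_0(x)$, so the partner $y$ of $t_j$ lies in $N(x)$. Give $xy$ the color $\beta_j$, except that it gets $\alpha_j$ if $r=k$ and $y$ is a tip.

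If $y$ is extra, it has a $j$-route by (R1) or (R3). If $y=t_i$, then $i\in K_0(x)$, and $t_it_j$ was colored in (R2). So in both cases $x$ has a rainbow path that consists of edges with colors in $O_j\cup\{\beta_j\}$, followed by a root path of $T_j$. We call it a {\it long $j$-route}.

The edge $xy$ could be colored twice only if $y$ is outer and (R4) applies to it at $y$ for some lane $l$. Then $l\in K_0(x)$ and $j\in K_0(y)$, so $d(l,j)=d(j,l)=2$. Since $r\ge2$, we have $r'<k$ and $\beta_l=\beta_j$. So the rule is consistent.

(R5) Suppose that $r,r'<k$, that $x$ is outer, and that $K_0(x)$ contains three lanes of one class. Choose two of them, $i\ne j$, with $d(i,j)=0$. Recolor the first edge of the $j$-route of $x$ with a color of $O_j$ missed by the route, if there is one. Otherwise make this edge private. In the latter case we call the route {\it closed}, and still regard it as a route of credit zero. In either case the route now misses $\alpha_j$.

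Finally, make all uncolored edges at extra vertices private, and color all remaining edges of $G$ arbitrarily. The next three lemmas show that this coloring makes $G$ rainbow connected.

\begin{lem}\label{across}
Any $x\in V_L$ and $y\in V_R$ are joined by a rainbow path.
\end{lem}

\pf We use two observations.

(i) An $i$-route of $x$ and a $j$-route of $y$ suffice if their credits add up to at least $d(i,j)$. If $i=j$, join them along lane $i$. Otherwise follow lane $i$ to the exact $(i,j)$-switch for $d(i,j)$ of the missed colors, take its passage, and continue along lane $j$.

(ii) A long $j$-route of $x$ and a $j$-route of $y$ that misses $\beta_j$ suffice. Join them along lane $j$.

These observations remain valid for closed routes. A closed route, whether used alone or as part of a long route, is replaced by the other route chosen in (R5). This changes neither the class nor the colors $\alpha,\beta$ of the lane. By the triangle inequality it does not increase the relevant value of $d$. In (ii) that value stays zero, so the exact switch needs no color from outside itself.

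Every vertex has a route, and every vertex that is not outer has one of positive credit. So (i) applies if neither $x$ nor $y$ is outer. If both are outer, then $|K_0(x)|+|K_0(y)|\ge2k+2-r-r'>k$, and (i) applies with $i=j$.

By symmetry, we may assume that $x$ is outer and $y$ is not. By (i), we may also assume that all routes of $x$ have credit zero and that all routes of $y$ have credit at most one. Then $y$ is a rim vertex, and all tree vertices in $N[y]$ or covered by $F_x$ have slack at most one.

Let $K_1(x)$ be the set of all $j$ such that $F_x$ covers a vertex of $T_j$. Let $K_0(y)$ be the set of all $j$ such that $N[y]$ contains an inner vertex of $T'_j$, and let $K_1(y)$ be the set of all $j$ such that $N[y]$ meets $T'_j$. Each tree has at most two vertices of slack at most one, and at most one tip. Therefore
$$|K_0(x)|+|K_1(x)|\ge2k-(r-1),\qquad |K_0(y)|+|K_1(y)|\ge k+1-r'.$$
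By (\ref{count}) the four sizes add up to more than $2k$. So $K_1(x)$ meets $K_0(y)$, or $K_0(x)$ meets $K_1(y)$. By (i), we may assume that $d(i,j)=2$ for all $i\in K_0(x)$ and $j\in K_0(y)$.

\step{Case 1.} There is $j\in K_1(x)\cap K_0(y)$.

Then $x$ has a long $j$-route by (R4), and $y$ has a $j$-route missing $\beta_j$ by (R1). So (ii) applies.

\step{Case 2.} There is $j\in K_0(x)\cap K_1(y)$.

As $j\notin K_0(y)$, the vertex $y$ is adjacent to $t'_j$. If $y$ is extra, it has a $j$-route by (R1). If $y=t'_l$, then $l\in K_0(y)$ and $d(j,l)=2$. Since $l\notin K_0(x)$, we have $r\ge2$ and hence $r'<k$. So (R2) gives $yt'_j$ the color $\beta_j$, and again $y$ has a $j$-route. Now (i) applies. $\blacksquare$

\medskip
For the remaining pairs we use the spare colors. The trunks of $T_j$ and $T'_j$, together with lane $j$ of $M$, form a rainbow path, which we call {\it line} $j$. Consider two vertices in regular levels between the middle levels of $Z_1$ and $Z'_1$, inclusive. By the first part of Lemma \ref{access}, they reach a common lane by paths of cross edges. Choose these two paths with as few edges as possible. Then they share only their last lane, so no color $\gamma_{ij}$ occurs on them twice. The two paths and the segment of the line between their ends form a {\it link}.

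\begin{lem}\label{same}
Any two vertices of $V_L$, or of $V_R$, are joined by a rainbow path.
\end{lem}

\pf Let $x,y\in V_L$ be nonadjacent. We first choose for each of them an {\it exit}, that is, a path to a tree vertex, which is trivial for a tree vertex. We require that each exit, followed by the root path from its end, be rainbow. We also require that the two exits share no color, and that no color of one exit occur on the root path from the other, except possibly between two windows.

An extra vertex has at least $k+1-r$ neighbors in the trees, and at least $k+2-r$ if it is nonadjacent to another extra vertex. If it has two such neighbors, then by (R1) and (R3) it has a private edge to a tree vertex, or routes into two different trees. We use such an edge, or the initial part of a route, as an exit.

\step{Case 1.} One vertex, say $x$, is extra, and $y\in T_j$.

If $x$ has a private edge to a tree, or a route into a tree other than $T_j$, take it. Otherwise $x$ has only one neighbor $w$ in the trees, and $w\in T_j$. Then $r=k$, the colors $\alpha_i$ are distinct and occur on no tree, and $x$ is adjacent to all other extra vertices. If $x$ is outer, then $xw$ is private or has some color $\alpha_i$, and we take $xw$. If $x$ is a rim vertex, let $x'$ be the extra vertex deleted from a tree $T_i$ with $i\ne j$. The edge $xx'$ is private or has color $\alpha_j$. Take it, and continue along the $i$-route of $x'$.

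\step{Case 2.} Both $x$ and $y$ are extra.

Each of them has at least two neighbors in the trees. If one has a private edge to a tree, take it, and take for the other a private edge or a route into a different tree. Otherwise both have routes into two trees, and we choose routes into different trees $T_i,T_j$. The only possible conflict is a shared color $\alpha_i=\alpha_j$. This does not arise if $r=k$, and it can be avoided if some route of $x$ or $y$ misses its color $\alpha$.

In the remaining case $x$ and $y$ are outer and $2\le r<k$, so $r'<k$. Moreover $|K_0(x)|\ge3$, and (R5) was not applied to $x$. Hence $x$ has routes into two different classes, and again the conflict can be avoided.

\medskip
Now name the vertices so that the level of $y$ is not before that of $x$. Suppose first that $y$ is not beyond $Z_g$. Let $Z$ be the window containing $y$, or $Z_1$ if there is none. Follow the exits and the trees to the middle level of $Z$, and join the two vertices reached by a link, which lies in $Z$. No common color is used on a tree edge. Edges between windows occur only on the way from $x$, and only if the exit of $y$ is trivial. So different edges have different colors.

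Suppose next that $y$ is beyond $Z_g$. From a vertex not beyond $Z_g$, follow its exit and its tree to the middle level of $Z_g$. From a vertex beyond $Z_g$, follow its root path to the first vertex in a regular level. The tree edges of these two paths have no common colors. Join the ends of the paths by a link. Its line segment has no edge between windows. A color of $O_j\setminus\{\alpha_j\}$ occurs on an exit only if the exit ends in $T_j$, and then it is not on the trunk of $T_j$. So again different edges have different colors. $\blacksquare$

\begin{lem}\label{mid}
Every vertex $y$ of $M$ is joined to every other vertex $x$ by a rainbow path.
\end{lem}

\pf The cross edges of the passages in a board are private. So a board can be traversed from any lane to any lane, using only private edges and its own colors, each at most once.

\step{Case 1.} $x\notin M$, say $x\in V_L$.

Take an $i$-route of $x$. If $y$ lies beyond the left converter, continue along lane $i$, change to the lane of $y$ in $B_{k-1}$, and follow that lane to $y$.

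Let $y$ lie in the left converter, and consider the paths from $y$ given by the first part of Lemma \ref{access}. Their edges are private. If none of them ends beyond the start of $A_1$, argue as in the last paragraph of the proof of Lemma \ref{same}, with a link ending at $y$.

Otherwise let $p$ be largest such that one of the paths ends beyond the start of $A_p$. Then all of them end after the last cross edge of the passages of $B_{p-1}$. They reach at least two lanes, so one of them ends in a lane $j$ with $j+p\not\equiv i\pmod k$. Put $j_p=j$. Since $p\le k-1$, we can choose lanes $j_1,\dots,j_{p-1}$ such that $i,j_1+1,\dots,j_p+p$ are distinct modulo $k$. Continue the route of $x$ through the converter, changing to lane $j_t$ in $B_{t-1}$ for $t=1,\dots,p$, until we meet the path from $y$. In the stages we use the sets $I_{j_t+t}$, which differ from one another and from $I_i$. So we obtain a rainbow path.

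\step{Case 2.} $x\in M$.

If $k\ge5$, the second part of Lemma \ref{access} shows that $x$ and $y$ reach a common lane without special edges, and hence by private edges. Spare colors do not occur on the lines inside $S$, so we are done.

Let $k=3$. If a board of the center lies between $x$ and $y$, follow their lanes and change lanes in that board. Otherwise take a link between them. If it has no special edge, it is rainbow. If it has special edges, they all belong to one exact switch, and $x$ and $y$ lie in this switch or in the two neighboring boards. These special edges have distinct colors from the sets $O_i$ and $O'_j$, while the line segment has only colors of switches. So the link is rainbow. $\blacksquare$

\medskip
We can now state and prove the main theorem.

\begin{thm}\label{main}
For every odd $k\ge3$ there is $n_0(k)$ such that every $k$-connected graph $G$ of order $n\ge n_0(k)$ satisfies
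$$rc(G)\le\left\lceil\frac{n-1}{k}\right\rceil.$$
The bound is attained for every such $n$.
\end{thm}

\pf If $\xi\ge\xi_0$, then Lemma \ref{stab} gives $k\cdot rc(G)<n$, and so $rc(G)\le(n-1)/k$. If $\xi<\xi_0$, the bound follows from Lemmas \ref{across}, \ref{same} and \ref{mid}.

For sharpness we use the usual graphs of maximum diameter (compare \cite{Ek}). Arrange in a row a single vertex, then $\lfloor(n-2)/k\rfloor$ cliques of order at least $k$ with $n-2$ vertices in all, and then another single vertex. Join consecutive members of the row completely. This graph is $k$-connected and has diameter $\lfloor(n-2)/k\rfloor+1=\lceil(n-1)/k\rceil$. $\blacksquare$

\medskip
The assumption that $k$ is odd cannot be dropped. The following example appears in \cite{BBF} for $m=2$. Let $k=2w$ and $n=km+1$ with $m\ge2$, and let $G$ be the $w$-th power of the cycle on $\mathbb Z_n$, which is $k$-connected. The only path of length at most $m$ from $x$ to $x+wm$ consists of $m$ steps of size $w$. The steps of size $w$ form a Hamiltonian cycle. If $m$ colors sufficed, any $m$ consecutive edges of this cycle would have distinct colors. The colors would then repeat with least period $m$, although $m$ does not divide $n$. Hence $rc(G)\ge m+1=\lceil n/k\rceil$.

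So for even $k$ the bound of Conjecture \ref{conj} cannot be lowered to that of Theorem \ref{main}, and for even $k\ge4$ the conjecture remains open. For odd $k$ we are left with the following question.

\begin{prob}
Let $k$ be odd. Does $rc(G)\le\lceil(n-1)/k\rceil$ hold for $k$-connected graphs of every order $n$?
\end{prob}

\end{document}
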